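\documentclass{amsart}
\usepackage{microtype}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Coh}{\operatorname{D}_{\textnormal{coh}}^{\textnormal{b}}}
\newcommand{\Der}{\operatorname{D}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\lotimes}{\otimes^{\mathrm{L}}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\shv}[1]{\mathcal{#1}}
\newcommand{\cat}[1]{\mathcal{#1}}

\title{A direct proof that quasiexcellence implies strong generation}
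\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give a short proof of Aoki's theorem on the existence of strong
    generators for $\Coh$ of finite-dimensional quasiexcellent schemes.
    Apart from Gabber's weak local uniformization theorem, it uses only
    classical homological algebra: syzygies, a \v{C}ech complex, and a
    Koszul complex. It also shows that the separatedness hypothesis can be
    dropped.
\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

Following Bondal and Van~den~Bergh~\cite{BV}, an object of a triangulated
category is called a strong generator if every object can be built from it by
sums, shifts, summands, and a uniformly bounded number of cones. They found such
an object in $\Coh(X)$ for a smooth variety~$X$, and Neeman~\cite{Neeman}
treated many singular schemes by means of regular alterations.
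Aoki~\cite{Aoki} then proved the following theorem for separated~$X$. We prove
it as stated in Section~\ref{s_main}.

\begin{theorem*}
    Let $X$ be a quasicompact quasiexcellent scheme of finite dimension, not
    necessarily separated. Then $\Coh(X)$ admits a strong generator.
\end{theorem*}

Aoki starts from the cover of~$X$ by regular schemes given by Gabber's weak
local uniformization theorem, and descends generation of the unbounded derived
category along it. This takes four further theorems: the descendability of
h~covers \cite[Proposition~11.25]{BS}, Nagata's compactification theorem,
Neeman's bound for direct images along open immersions
\cite[Theorem~6.2]{Neeman}, and Neeman's passage from generation with infinite
coproducts back to $\Coh$ \cite[Section~2]{Neeman}. Later, Dey and
Lank~\cite{DL} proved descent of strong generation along proper surjections.
De~Deyn, Lank, and Manali~Rahul~\cite{DLM} axiomatized the method of Neeman and
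Aoki; their Zariski descent theorem for separated schemes again rests on
\cite[Theorem~6.2]{Neeman}.

Our proof also starts from Gabber's theorem, but invokes none of these other
results. In Section~\ref{s_ann} we extract from Gabber's cover of an affine
integral scheme just one thing, a nonzero function that kills all Ext modules of
some fixed degree. This needs only a splitting over the fraction field, where
the earlier proof needs descendability. The affine case follows by noetherian
induction. In Section~\ref{s_glue} we glue. The point there is that the Koszul
complex on $f^k$ is equivalent to a Jordan block, whose entries have degree at
most one in~$f$ however large $k$ is.

Several ideas are borrowed. The induction from annihilators of Ext to strong
generators is due to Iyengar and Takahashi
\cite[Remark~2.12, Section~5, and Lemma~7.1]{IT}; we reproduce it in full. Ma,
McDonald, R.G., and Schwede~\cite{MMRS} use the same form of Gabber's theorem,
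together with generic splittings, to obtain uniform Brian\c{c}on--Skoda bounds.
Resolving an algebra over a polynomial ring in order to control it over the base
is a standard device, used for smooth algebras in \cite[Section~4]{DLM}. The
Jordan block is an instance of Higman's linearization trick~\cite{Higman}. What
we contribute is the way these are used in Proposition~\ref{regular},
Theorem~\ref{annihilator}, and Proposition~\ref{support}.

\subsection*{Convention}

Rings are commutative, and derived categories are ordinary triangulated
categories. Functors are underived unless marked with $\mathrm{L}$ or~$\RR$.
For a noetherian scheme~$X$, we identify $\Coh(X)$ with the bounded derived
category of the abelian category of coherent sheaves
\cite[Expos\'e~II, Corollaire~2.2.2.1]{SGA6}. We write $\Coh(R)$ for
$\Coh(\Spec R)$.

\section{Basic definitions}\label{s_def}

\begin{definition}
    Let $G$ be an object of a triangulated category~$\cat{T}$. Let
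    $\langle G\rangle_0$ consist of the zero objects, and $\langle G\rangle_1$
    of the summands of finite sums of shifts of~$G$. Let
    $\langle G\rangle_{n+1}$ consist of the summands of objects~$B$ that fit in
    an exact triangle $A\to B\to C$ with $A\in\langle G\rangle_n$ and
    $C\in\langle G\rangle_1$. The \emph{level} of $F\in\cat{T}$ is
    $\ell_G(F)=\inf\{n\mid F\in\langle G\rangle_n\}$.

    A collection of objects has \emph{bounded level} in~$\cat{T}$ if $\ell_G$
    is bounded on it for some $G\in\cat{T}$, which need not belong to the
    collection. We call $G$ a \emph{strong generator} if $\ell_G$ is bounded on
    all of~$\cat{T}$.
\end{definition}

\begin{remark}\label{rules}
    We freely use the following standard consequences of the definition and the
    octahedral axiom; cf.\ \cite[Section~2]{BV}.
    \begin{enumerate}[label=(\alph*)]
        \item Level is invariant under shifts, and
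        $\ell_G(F\oplus F')=\max\{\ell_G(F),\ell_G(F')\}$.
        \item The level of any vertex of an exact triangle is at most the sum
        of the levels of the other two.
        \item $\ell_{\Phi G}(\Phi F)\leq\ell_G(F)$ for every exact
        functor~$\Phi$.
        \item $\ell_H(F)\leq\ell_H(G)\,\ell_G(F)$ when both factors are finite.
    \end{enumerate}
    In particular, adding a summand to~$G$ does not increase~$\ell_G$, so a
    finite union of collections of bounded level has bounded level.
\end{remark}

\section{Annihilation}\label{s_ann}

Throughout this section, $R$ is a noetherian domain of finite dimension with
fraction field~$K$. Modules need not be finitely generated.

\begin{definition}
    A bounded complex $E$ of $R$-modules is \emph{tame} if for each
    sufficiently large~$j$ there is a nonzero $c\in R$, possibly depending
    on~$j$, such that
    \[
        c\cdot\Ext^j_R(E\lotimes_R M,N)=0
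        \quad\text{for all $R$-modules $M$ and $N$.}
    \]
\end{definition}

By the long exact sequence, shifts and extensions of tame complexes are tame.
Hence a bounded complex with tame terms is tame.

\begin{proposition}\label{regular}
    Let $S$ be an $R$-algebra of finite type that is a regular ring. Then every
    $S$-module is tame.
\end{proposition}

\begin{proof}
    Write $S$ as a quotient of $P=R[x_1,\dots,x_e]$, and let $W$ be the $e$th
    syzygy in a resolution of~$S$ by finite free $P$-modules. By Hilbert's
    syzygy theorem, $W\otimes_RK$ is projective over $P\otimes_RK$. Clearing
    denominators, we find a nonzero $b\in R$ such that multiplication by~$b$
    on~$W$ factors through a free $P$-module. Since free $P$-modules are free
    over~$R$, it follows that $b$ kills $\Tor_i^R(S,-)$ and $\Ext^i_R(S,-)$ for
    $i>e$. The same then holds with any projective $S$-module in place of~$S$.

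    Every $S$-module $E$ has a projective resolution of length at most
    $d=\dim S<\infty$. By dimension shifting along it,
    \begin{equation}\label{kill}
        b^{d+1}\text{ kills }\Tor_i^R(E,-)\text{ and }\Ext_R^i(E,-)
        \quad\text{for }i>d+e.
    \end{equation}
    Now consider the first quadrant spectral sequence
    \[
        \Ext_R^p(\Tor^R_q(E,M),N)\Longrightarrow\Ext_R^{p+q}(E\lotimes_RM,N).
    \]
    If $j=p+q>2(d+e)$, then $p$ or $q$ exceeds $d+e$. As both $\Tor_q^R(E,M)$
    and~$E$ are $S$-modules, \eqref{kill} shows in either case that $b^{d+1}$
    kills the term on the left. Thus $b^{(d+1)(j+1)}$ kills
    $\Ext_R^j(E\lotimes_RM,N)$.
\end{proof}

The next statement is the only place where quasiexcellence matters. It is
\cite[Expos\'e~VII, Th\'eor\`eme~1.1]{ILO}, with the cover put in the standard
form of \cite[Expos\'e~II, Th\'eor\`eme~3.2.1]{ILO}.

\begin{theorem}[Gabber]\label{gabber}
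    If $R$ is quasiexcellent, there are a proper surjection $Y\to\Spec R$ and a
    finite open cover $Y=\bigcup_iV_i$ such that each $V_i\to\Spec R$ factors
    through a regular scheme of finite type over~$R$.
\end{theorem}

The scheme $Y$ may be singular. This does no harm, because
Proposition~\ref{regular} applies to arbitrary modules.

\begin{theorem}\label{annihilator}
    If $R$ is quasiexcellent, there are an integer $n\geq1$ and a nonzero
    $c\in R$ such that $c\cdot\Ext_R^{n+1}(M,N)=0$ for all $R$-modules $M$
    and~$N$.
\end{theorem}

\begin{proof}
    Take $Y=\bigcup_iV_i$ as in Theorem~\ref{gabber}. After refining the cover,
    we may assume that each $V_i$ is affine and maps over~$R$ to $\Spec S_i$,
    where $S_i$ is regular and of finite type over~$R$. The ordered \v{C}ech
    complex~$C$ of~$\shv{O}_Y$ for this cover is bounded, and each of its terms
    is a finite sum of modules over the various~$S_i$. So $C$ is tame by
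    Proposition~\ref{regular}.

    Since $Y$ is proper, $C$ computes $\RR\Gamma(Y,\shv{O}_Y)$ and has finitely
    generated cohomology. Therefore
    \[
        \Hom_{\Der(R)}(C,R)\otimes_RK=\Hom_{\Der(K)}(C\otimes_RK,K).
    \]
    The generic fiber of~$Y$ is nonempty, so the unit $u\colon R\to C$ becomes
    nonzero, and hence split injective, in $\Der(K)$. Clearing denominators, we
    obtain $v\colon C\to R$ in $\Der(R)$ such that $vu$ is multiplication by a
    nonzero $a\in R$. Multiplication by~$a$ on $\Ext^j_R(M,N)$ then factors
    through $\Ext_R^j(C\lotimes_RM,N)$. Thus the module~$R$ is tame, which
    gives the claim.
\end{proof}

\section{Gluing}\label{s_glue}

We show that strong generation survives the addition of one affine open set. The
main step concerns the objects supported on the part that is added.

\begin{proposition}\label{support}
    Let $X=U\cup V$ be an open cover of a noetherian scheme, with $U=\Spec A$.
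    If $\Coh(U)$ has a strong generator, then the objects $F\in\Coh(X)$ with
    $F|_V\simeq0$ have bounded level in $\Coh(X)$.
\end{proposition}

\begin{proof}
    Choose $G$ and~$n$ with $\ell_G\leq n$ on $\Coh(U)$. Replacing $G$ by the
    sum of its cohomology sheaves and enlarging~$n$, we may assume that $G$ is a
    coherent sheaf. Let $j\colon U\to X$ be the inclusion, and let
    $f_1,\dots,f_r\in A$ cut out the closed set $U\setminus V$ of~$U$. For
    $k\geq1$ and $E\in\Coh(U)$, put
    \[
        K_k=\bigotimes_{i=1}^r\bigl(A\xrightarrow{\,f_i^k\,}A\bigr),
        \qquad
        \Phi_k(E)=\RR j_*(K_k\otimes_AE),
    \]
    with each factor in degrees $-1$ and~$0$. As $K_k\otimes_AE$ is acyclic on
    $U\cap V$, the complex $\Phi_k(E)$ restricts to zero on~$V$; on~$U$ it
    restricts to $K_k\otimes_AE$. So $\Phi_k$ is an exact functor
    $\Coh(U)\to\Coh(X)$.

    We first bound the level of $\Phi_k(G)$ independently of~$k$. For $f\in A$,
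    both $f-t$ and $t^k$ are nonzerodivisors in $A[t]$. Their Koszul complex is
    therefore quasi-isomorphic to each of
    \[
        A\xrightarrow{\,f^k\,}A
        \qquad\text{and}\qquad
        A[t]/(t^k)\xrightarrow{\,f-t\,}A[t]/(t^k),
    \]
    so these two complexes of free $A$-modules are homotopy equivalent. Taking
    the tensor product over~$A$ for $f=f_1,\dots,f_r$, we see that $K_k$ is
    homotopy equivalent to a complex~$K'_k$ of finite free $A$-modules in
    degrees $-r,\dots,0$ whose differentials, in the monomial bases, have
    entries in $\ZZ+\ZZ f_1+\dots+\ZZ f_r$.

    The quasicoherent sheaf $j_*G$ is the filtered union of its coherent
    subsheaves, so one of them, say~$G_r$, restricts to~$G$ on~$U$. The
    ring~$A$ acts on $j_*G$ by $\shv{O}_X$-linear maps. Define coherent
    subsheaves $G_r\subset\dots\subset G_0\subset j_*G$ by
    \[
        G_{p-1}=G_p+f_1G_p+\dots+f_rG_p.
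    \]
    They all restrict to~$G$ on~$U$, and $H=G_0\oplus\dots\oplus G_r$ does not
    depend on~$k$. The term of $K'_k\otimes_Aj_*G$ in degree $-p$ is a finite
    sum of copies of $j_*G$. Replace each copy by~$G_p$. By the form of the
    differentials, this gives a subcomplex~$L_k$, and we have
    \[
        \ell_H(L_k)\leq r+1,\qquad L_k|_U\simeq K_k\otimes_AG.
    \]
    Since $L_k$ is acyclic on $U\cap V$, the Mayer--Vietoris triangle shows
    that $L_k$ is the sum of the derived direct images of $L_k|_U$ and
    $L_k|_V$. The first of these is $\Phi_k(G)$, so $\ell_H(\Phi_k(G))\leq r+1$.
    By Remark~\ref{rules}(c) and~(d),
    \[
        \ell_H(\Phi_k(E))\leq(r+1)n
        \quad\text{for all $k\geq1$ and all $E\in\Coh(U)$.}
    \]

    Finally, suppose that $F|_V\simeq0$, and put $E=F|_U$. Then
    $F\simeq\RR j_*E$, again by Mayer--Vietoris. The module $\Hom(E,E)$
    vanishes after inverting any~$f_i$, so for some~$k$ all the $f_i^k$ act as
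    zero on $E\in\Coh(U)$. The iterated cone $K_k\otimes_AE$ then has $E$ as a
    summand. Hence $F$ is a summand of $\Phi_k(E)$, and $\ell_H(F)\leq(r+1)n$.
\end{proof}

The rest is formal. We use the classical fact that for an open subset~$V$ of a
noetherian scheme~$X$, restriction identifies $\Coh(V)$ with the Verdier
quotient of $\Coh(X)$ by the objects vanishing on~$V$. Indeed, the category of
coherent sheaves on~$V$ is a Serre quotient of that on~$X$~\cite{Gabriel}, and
passing to bounded derived categories turns Serre quotients into Verdier
quotients \cite[Theorem~3.2]{Miyachi}.

\begin{lemma}\label{verdier}
    Let $q\colon\cat{T}\to\cat{T}/\cat{K}$ be the Verdier quotient by a thick
    subcategory. If $\cat{K}$ has bounded level in~$\cat{T}$ and
    $\cat{T}/\cat{K}$ has a strong generator, then $\cat{T}$ has a strong
    generator.
\end{lemma}

\begin{proof}
    Choose $H\in\cat{T}$ and $m$ with $\ell_H\leq m$ on~$\cat{K}$. After adding
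    a summand to~$H$, we may assume that $qH$ is a strong generator. We have
    \begin{equation}\label{roof}
        \ell_H(F)\leq\ell_H(B)+2m
        \quad\text{whenever $qF$ is a summand of $qB$.}
    \end{equation}
    Indeed, $q(F\oplus F')\simeq qB$ for some~$F'$, and this isomorphism is
    represented by a roof of two morphisms with cones in~$\cat{K}$.

    Let $\lambda_n$ be the supremum of $\ell_H(F)$ over all~$F$ with
    $qF\in\langle qH\rangle_n$. By~\eqref{roof}, $\lambda_1\leq1+2m$. Every
    exact triangle in $\cat{T}/\cat{K}$ is isomorphic to the image of one
    in~$\cat{T}$, so \eqref{roof} also gives
    $\lambda_{n+1}\leq\lambda_n+\lambda_1+2m$. Thus every $\lambda_n$ is
    finite, and it remains to take $n$ with
    $\langle qH\rangle_n=\cat{T}/\cat{K}$.
\end{proof}

\section{Proof of Main Theorem}\label{s_main}

We deduce the affine case from Theorem~\ref{annihilator} by the induction of
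Iyengar and Takahashi~\cite{IT}.

\begin{theorem}\label{affine}
    If $R$ is a quasiexcellent ring of finite dimension, then $\Coh(R)$ has a
    strong generator.
\end{theorem}

\begin{proof}
    All modules in this proof are finitely generated. If $F$ is a bounded
    complex of modules and $Z$ is its subcomplex of cycles, then $Z$ and $F/Z$
    have zero differentials. So it suffices to show that modules have bounded
    level in $\Coh(R)$.

    Quotients of~$R$ are quasiexcellent of finite dimension. By noetherian
    induction, we may assume that $R\neq0$ and that the theorem holds for $R/xR$
    whenever $x\neq0$. By restriction of scalars, the modules killed by a given
    $x\neq0$ then have bounded level in $\Coh(R)$.

    If $R$ is not a domain, fix nonzero $x,y$ with $xy=0$. Every module~$M$ is
    an extension of $M/xM$, which is killed by~$x$, by $xM$, which is killed
    by~$y$. This settles that case.

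    If $R$ is a domain, take $n$ and~$c$ as in Theorem~\ref{annihilator}.
    Choose $G$, with $R$ as a summand, and~$m$ such that $\ell_G\leq m$ on the
    modules killed by~$c$. Let $N$ be the $n$th syzygy in a resolution of a
    module~$M$ by finite free modules, and choose an exact sequence
    \[
        0\to N'\to Q\xrightarrow{\,\pi\,}N\to0
    \]
    with $Q$ finite free. Its class lies in
    $\Ext^1_R(N,N')\simeq\Ext_R^{n+1}(M,N')$, so its pullback along
    $c\colon N\to N$ splits. As $n\geq1$, the module~$N$ is torsion-free, and
    the middle term of this pullback is $\pi^{-1}(cN)$. We thus get an exact
    sequence
    \[
        0\to N\oplus N'\to Q\to N/cN\to0.
    \]
    Hence $\ell_G(N)\leq1+m$, and $\ell_G(M)\leq n+1+m$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
    The scheme $X$ is noetherian. We induct on the number of affine open sets
    needed to cover it, the empty scheme being trivial. Write $X=U\cup V$, where
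    $U$ is affine and $V$ is a union of fewer affine open sets. Then $\Coh(U)$
    has a strong generator by Theorem~\ref{affine}, and $\Coh(V)$ has one by
    induction. By Proposition~\ref{support}, the kernel of the Verdier quotient
    $\Coh(X)\to\Coh(V)$ has bounded level in $\Coh(X)$. Lemma~\ref{verdier} now
    gives a strong generator of $\Coh(X)$.
\end{proof}

\end{document}
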